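\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{re}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}

\begin{document}

\title[A short proof of the stability of DP soliton trains]{A short proof of the orbital stability of trains of smooth solitons in the Degasperis-Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Degasperis-Procesi (DP) equation, an integrable model of shallow water waves, has a smooth soliton for every speed above a critical one. Li, Liu and Wu proved that a train of $N$ well separated solitons, ordered by speed, is orbitally stable in $L^2\cap L^\infty$. We give a short and elementary proof of their theorem, with the same hypotheses and the same estimate. The difficulty is the nonlocal structure of the equation. We deal with it by writing the conserved quantities as integrals of suitable densities in $u$ and $v=(4-\partial_x^2)^{-1}u$. The line can then be cut into $N$ intervals, and on each of them the solution is compared with the one soliton that matches the position and the height of the crest of $v$. The same densities reduce the monotonicity of local momentum to a pointwise inequality. Neither spectral theory nor an orthogonal decomposition is needed.
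\end{abstract}

\maketitle

\section{Introduction}

The equation of Korteweg and de Vries (KdV) \cite{KdV} explained how a hump of water can travel along a channel without changing its form. Seventy years later, the computations of Zabusky and Kruskal \cite{ZK} and the inverse scattering method of Gardner, Greene, Kruskal and Miura \cite{GGKM} showed that such waves even survive collisions. After the collisions, an $N$-soliton solution looks like a sum of $N$ distant solitons with the fastest in front. One then wants to know whether such a train persists when it is perturbed.

For one solitary wave, the energy method of Benjamin \cite{Ben} and of Grillakis, Shatah and Strauss \cite{GSS} answers this question for many equations. Martel, Merle and Tsai \cite{MMT} extended the method to trains of generalized KdV solitons, using the fact that the mass to the right of a point moving between two solitons is almost decreasing. Peaked solitons were treated by a different method, based on inequalities between the conserved quantities and the height of the wave. This was done by Constantin and Strauss \cite{CS} for the Camassa-Holm (CH) equation and by Lin and Liu \cite{LL} for the Degasperis-Procesi (DP) equation; trains of peakons are studied in \cite{EM, Kab, KM}. For smooth DP solitons, Li, Liu and Wu proved the spectral stability \cite{LLW1} and orbital stability \cite{LLW2} of one wave, and then the orbital stability of trains \cite{LLW3}. Related work includes orbital stability of one wave in a stronger norm \cite{LP}, its linear asymptotic stability \cite{DJL}, and the asymptotic stability of smooth CH multi-solitons \cite{CLLW}.

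This paper gives a simpler proof of the main theorem of \cite{LLW3}. The DP equation is
\begin{equation}\label{DP}
u_t-u_{xxt}+2\ka u_x+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad x\in\R,\ t>0,
\end{equation}
with a fixed $\ka>0$. We write
\[
Pf\triangleq(1-\partial_x^2)^{-1}f=\tfrac12e^{-|\cdot|}*f,\qquad
\widehat f\triangleq(4-\partial_x^2)^{-1}f=\tfrac14e^{-2|\cdot|}*f,\qquad
v\triangleq\widehat u .
\]
As usual, \eqref{DP} is understood in its nonlocal form
\begin{equation}\label{DPF}
u_t+(4-\partial_x^2)PF_x=0,\qquad F\triangleq\tfrac12u^2+2\ka v .
\end{equation}
Its Hamiltonian and its momentum are
\[
H(u)=-\int\big(\tfrac16u^3+\ka uv\big)\,dx,\qquad
S(u)=\frac12\int u\,(1-\partial_x^2)v\,dx=\frac12\int u(u-3v)\,dx .
\]
The solitons are described in \cite[Theorem 1.1 and its proof]{LLW1}.

\begin{prop}[existence \cite{LLW1}]\label{p:exist}
Let $c>2\ka$, and put
\[
a\triangleq3c+2\ka,\qquad \phi_\pm\triangleq c-\tfrac23\ka\pm\tfrac13\sqrt{2\ka a}.
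\]
Equation \eqref{DP} has a unique smooth solitary wave $\phi_c(x-ct)$ whose profile is even and decreases strictly to $0$ on $(0,\infty)$. The functions $\phi=\phi_c$ and $\rho=\rho_c\triangleq\widehat{\phi_c}$ satisfy $\phi(0)=\phi_-<c-2\ka$ and
\begin{equation}\label{profile}
c\phi-\tfrac12\phi^2=a\rho,\qquad
(c-\phi)^2(\phi')^2=\phi^2(\phi_--\phi)(\phi_+-\phi).
\end{equation}
\end{prop}

The theorem to be proved is the following.

\begin{theorem}[Orbital stability of $N$-trains; Li, Liu and Wu \cite{LLW3}]\label{main}
Given speeds $0<2\ka<c_1^0<\dots<c_N^0$, there are constants $\gamma_0,A_0,L_0,\al_0>0$ with the following property. Let $u_0\in H^s(\R)$, $s>3/2$, be such that $u_0-u_{0,xx}+\frac23\ka$ is a positive Radon measure. Suppose that, for some $L>L_0$, $\al<\al_0$ and $x_1^0,\dots,x_N^0\in\R$,
\begin{equation}\label{initial}
\Big\Vert u_0-\sum_{j=1}^N\phi_{c_j^0}(\cdot-x_j^0)\Big\Vert_{L^2}\le\al,\qquad
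x_j^0>x_{j-1}^0+L\quad(2\le j\le N).
\end{equation}
Let $u\in C([0,\infty);H^s(\R))$ solve the DP equation with $u(0)=u_0$. Then there are $C^1$ functions $x_1(t),\dots,x_N(t)$ such that
\begin{equation}\label{error}
\sup_{t\ge0}\Big\Vert u(t)-\sum_{j=1}^N\phi_{c_j^0}(\cdot-x_j(t))\Big\Vert_{L^2}
\le A_0\big(\al+e^{-\gamma_0L/2}\big).
\end{equation}
\end{theorem}

\begin{re}
By Lemma \ref{l:infty} below, the $L^\infty$ norm of the difference in \eqref{error} is at most $C(\al+e^{-\gamma_0L/2})^{2/3}$.
\end{re}

\begin{re}
We quote only two results, both of which already underlie the statement of the theorem: the existence of the solitons (Proposition \ref{p:exist}) and global well-posedness (Proposition \ref{p:wp}). In particular, nothing about the stability of a single soliton is assumed.
\end{re}

The only earlier proof of Theorem \ref{main} that we know is that of \cite{LLW3}. It starts from the spectral analysis of the Hessian of $H+cS$ in \cite{LLW1}. It then imposes $2N$ orthogonality conditions, derives modulation equations, localizes the nonlocal Hessian with slowly varying weights, establishes a long virial identity, and proves a separate quadratic bound on the variation of the speeds. We replace these steps by three observations.

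First, $S$ has a nonnegative density whose flux can be computed in two lines and bounded pointwise by Jensen's inequality (Lemma \ref{l:flux}). Second, let $d(c)\triangleq H(\phi_c)+cS(\phi_c)$, and choose $c$ so that $\rho_c$ has the same height as a given crest of $v$. Then the part of $H+cS$ carried by an interval around this crest is at least $d(c)$ plus a multiple of the squared distance to the soliton, up to boundary terms. This follows by completing two squares (Lemma \ref{l:pos}). Third, monotonicity bounds the sum of these $N$ parts from above by the sum of the tangent lines to $d$ at the speeds $c_j^0$. Since $d$ is strictly convex, this controls the error and the speeds at once.

Several ingredients come from earlier work. The bootstrap, the use of almost monotone local momenta and the Abel summation are from \cite{MMT}. Measuring a wave by its crest is the idea of \cite{CS}; it was applied to $v$ in \cite{LL} and to trains of peakons in \cite{EM, Kab}. The role of the convexity of $d$ is classical \cite{GSS}. For the DP equation this convexity was found in \cite{LLW1} by evaluating the integral \eqref{Sint}, which we only need to inspect. The potential $V$ in the proof of Lemma \ref{l:pos} also appears in \cite{LLW1}, and the identity \eqref{jacobi} is the classical one of Legendre and Jacobi. The control of $L^\infty$ by $L^2$ is due to \cite{KM, LLW2}.

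Section \ref{s:2} contains the local conservation law and the estimates concerning one soliton. In Section \ref{s:3} we state three lemmas on trains and deduce Theorem \ref{main} from them. Their proofs are given in Section \ref{s:4}.

\bigskip

\noindent{\bf Notations.} The norm $\Vert\cdot\Vert$ is that of $L^2(\R)$, integrals without limits are over $\R$, and sums without limits run from $1$ to $N$. For an interval $\Omega$, the set of its finite endpoints is $\partial\Omega$. With $c_0^0\triangleq2\ka$, we put
\[
\sigma\triangleq\tfrac14\min_{1\le j\le N}(c_j^0-c_{j-1}^0),\qquad
\Lambda\triangleq[c_1^0-\sigma,\ c_N^0+\sigma]\subset(2\ka,\infty).
\]
All soliton speeds below lie in $\Lambda$. The constants $C$, $\nu$, $\theta$, $\ell$, and those implied by $O(\cdot)$, depend only on $\ka$ and $c_1^0,\dots,c_N^0$.

\section{Well-posedness and basic estimates}\label{s:2}

\subsection{Well-posedness and conservation laws}
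The next result is contained in \cite[Propositions 2.1 and 2.2]{LLW2}, which adapt the case $\ka=0$ of \cite{Yin, LY}.

\begin{prop}[global solutions \cite{LLW2}]\label{p:wp}
If $u_0\in H^s(\R)$, $s>3/2$, and $u_0-u_{0,xx}+\frac23\ka$ is a positive Radon measure, then \eqref{DPF} has a unique solution $u\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$ with $u(0)=u_0$. It satisfies
\begin{equation}\label{slope}
|u_x|\le|u+\tfrac23\ka|\quad\text{on }[0,\infty)\times\R .
\end{equation}
\end{prop}

The bound \eqref{slope} holds because $w=u-u_{xx}+\frac23\ka$ keeps its sign along characteristics and $u+\frac23\ka=Pw$.

Our proof is built on the densities
\begin{align}
E(u)&\triangleq\tfrac12u^2+\tfrac32(v_x^2+4v^2-2uv)
=\tfrac12\big[(u-3v)^2+3v^2+3v_x^2\big],\label{E}\\
Q_c(u)&\triangleq\tfrac c2u^2-\tfrac16u^3+\tfrac a2(v_x^2+4v^2-2uv).\label{Q}
\end{align}
The Cauchy-Schwarz inequality gives $u^2\le8E(u)$. The difference $Q_c(u)-cE(u)$ does not depend on $c$, and since $\int(v_x^2+4v^2)=\int uv$,
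\begin{equation}\label{dens}
\int E(u)\,dx=S(u)\le\tfrac12\Vert u\Vert^2,\qquad
\int\big(Q_c(u)-cE(u)\big)\,dx=H(u).
\end{equation}

\begin{lemma}[Local conservation law]\label{l:flux}
Along the solution in Proposition \ref{p:wp}, $H$ and $S$ are constant. Moreover, $E=E(u)$ satisfies $E_t+G_x=0$, with a flux $G\in C([0,\infty);W^{1,1}(\R))$ such that
\begin{equation}\label{flux}
G\le2\ka PE+2|u|^3+2P(|u|^3).
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac d{dt}H=-\int Fu_t=0$, because $(4-\partial_x^2)P\partial_x$ is skew-symmetric. Let $z=u-3v=v-v_{xx}$. By \eqref{DPF},
\begin{equation}\label{vt}
v_t=-PF_x,\qquad z_t=-F_x,\qquad v_{xt}=F-PF .
\end{equation}
Using $u=z+3v=4v-v_{xx}$, we compute
\begin{align*}
E_t&=zz_t+3vv_t+3v_xv_{xt}=(z+3v)z_t+3(vv_{xt})_x=-uF_x+3(vv_{xt})_x,\\
uF_x&=u^2u_x+2\ka(4v-v_{xx})v_x=\big(\tfrac13u^3+4\ka v^2-\ka v_x^2\big)_x .
\end{align*}
Hence $E_t+G_x=0$ with
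\[
G=\ka\big(6vPv-2v^2-v_x^2\big)+\tfrac13u^3+\tfrac32v\big(P(u^2)-u^2\big).
\]
Each term is a product of at least two $H^1$ functions, so $G\in W^{1,1}$ and $S$ is constant.

The kernel of $P$ is a probability density, so $|Pf|^r\le P(|f|^r)$ for $r\ge1$. Since $v=Pz$,
\[
6vPv-2v^2\le v^2+3(Pv)^2\le P(z^2+3v^2)\le2PE .
\]
Since $|v|\le P|u|$, Young's inequality gives
\[
\tfrac32|v|\big(P(u^2)+u^2\big)\le|v|^3+\big(P(u^2)\big)^{3/2}+|u|^3\le2P(|u|^3)+|u|^3 .
\]
These two bounds prove \eqref{flux}.
\end{proof}

\subsection{\emph{A priori} estimates}

\begin{lemma}[The soliton family]\label{l:sol}
There is $\nu>0$ such that the following hold for $c\in\Lambda$, with $\phi=\phi_c$ and $\rho=\rho_c$.
\begin{enumerate}
\item[(i)] $\phi+|\phi'|+|\partial_c\phi|+\rho+|\rho'|\le Ce^{-\nu|x|}$. Also, $\rho'\ne0$ for $x\ne0$, and $|\rho''/\rho'|\le C$ for $|x|\ge1$.
\item[(ii)] $\rho''(0)<0$, and $c\mapsto\rho_c(0)$ is continuous and strictly increasing.
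\item[(iii)] $d$ is smooth, $d'(c)=S(\phi_c)$ and $d''(c)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{profile}, $\phi'=-\phi\,n(\phi,c)$ for $x>0$, where
\[
n(r,c)=\frac{\sqrt{(\phi_--r)(\phi_+-r)}}{c-r}
\]
is smooth and positive for $r<\phi_-$. Thus $\phi$ solves $\phi''=\frac12\partial_r(r^2n^2)|_{r=\phi}$ with data $(\phi_-,0)$ at $x=0$. As $n^2$ is smooth for $r<c$, the function $\phi$ is smooth in $(c,x)$. For $x\ge1$ and $c\in\Lambda$, the point $(\phi_c(x),c)$ stays in a compact subset of $\{r<\phi_-\}$, on which $n\ge2\nu$ for some $\nu>0$. Hence $\phi\le Ce^{-2\nu x}$ and $2\nu\phi\le|\phi'|\le C\phi$ for $x\ge1$. The function $\zeta=\partial_c\phi$ solves $\zeta'=-(n+\phi\,\partial_rn)\zeta-\phi\,\partial_cn$, so variation of constants gives $|\zeta|\le Cxe^{-2\nu x}$ for $x\ge1$. The claims follow by evenness and the relations
\begin{equation}\label{rho}
a\rho=c\phi-\tfrac12\phi^2,\qquad a\rho'=(c-\phi)\phi',\qquad \rho''=4\rho-\phi .
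\end{equation}

(ii) Put $k=\frac23\ka$ and $\mu=\sqrt{1+c/k}>2$. Then $c=k(\mu^2-1)$, $a=3k\mu^2$ and $\phi_\pm=k(\mu^2-2\pm\mu)$. Both claims can be read from
\[
\rho(0)=\frac k6(\mu+1)^2\Big(1-\frac2\mu\Big),\qquad
\rho''(0)=-\frac{\mu-2}{3\mu}\,\phi_- ,
\]
which follow from \eqref{rho}.

(iii) By (i), $c\mapsto\phi_c$ is $C^1$ with values in $L^2\cap L^3$. The gradient of $H+cS$ at $\phi$ is $c\phi-\frac12\phi^2-a\rho=0$, so $d'(c)=S(\phi_c)$. Next, $\phi-3\rho=\frac3{2a}\phi(2k+\phi)$. The substitution $\phi=\tau\phi_-$ therefore gives
\begin{equation}\label{Sint}
S(\phi_c)=\frac3{2a}\int_0^\infty\phi^2(2k+\phi)\,dx
=\frac{3\phi_-^{3/2}}{2a}\int_0^1\frac{\tau(2k+\tau\phi_-)}{\sqrt{1-\tau}}\,\frac X{\sqrt Y}\,d\tau,
\end{equation}
where
\[
X=c-\tau\phi_-=k(\mu+1)+(1-\tau)\phi_-,\qquad
Y=\phi_+-\tau\phi_-=2k\mu+(1-\tau)\phi_- .
\]
Both $\phi_-$ and $3\phi_-/a=1-\mu^{-1}-2\mu^{-2}$ are positive and have positive $\mu$-derivative. Moreover $0<X\le Y$ and $0<\partial_\mu Y\le2\partial_\mu X$, so $\partial_\mu\log(X/\sqrt Y)\ge0$. Hence $S(\phi_c)$ is a smooth function of $\mu$ with positive derivative.
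\end{proof}

\begin{lemma}[$L^\infty$-$L^2$ estimate]\label{l:infty}
Let $u$ be as in Proposition \ref{p:wp}, let $t\ge0$ and $\xi_1,\dots,\xi_N\in\R$, and put $g=u(t)-\sum\phi_{c_j^0}(\cdot-\xi_j)$. If $\Vert g\Vert\le1$, then $\Vert g\Vert_{L^\infty}\le C\Vert g\Vert^{2/3}$.
\end{lemma}

\begin{proof}
By \eqref{slope}, $|g_x|\le|g|+C$. Hence
\[
\Vert g\Vert_{L^\infty}^3\le3\int g^2|g_x|\,dx\le3\big(\Vert g\Vert_{L^\infty}+C\big)\Vert g\Vert^2 .
\]
This gives first $\Vert g\Vert_{L^\infty}\le C$, and then the claim.
\end{proof}

\subsection{Positivity on an interval}
Let $u\in H^1(\R)$ and $c\in\Lambda$. Write $u=\phi+\e$ and $v=\rho+\eta$, where $\phi=\phi_c$ and $\rho=\rho_c$, so that $\e=4\eta-\eta''$. In the expansion of \eqref{Q}, the terms linear in $(\e,\eta)$ are
\[
\big(c\phi-\tfrac12\phi^2-a\rho\big)\e+a\big(\rho'\eta'+(4\rho-\phi)\eta\big)=a(\rho'\eta)',
\]
by \eqref{rho}. We obtain the pointwise identity
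\begin{equation}\label{expand}
Q_c(u)=Q_c(\phi)+a(\rho'\eta)'
+\Big[\tfrac12(c-\phi)\e^2+\tfrac a2\big((\eta')^2+4\eta^2-2\e\eta\big)\Big]-\tfrac16\e^3 .
\end{equation}

\begin{lemma}[Positivity]\label{l:pos}
There are $\ell\ge1$ and $\theta>0$ with the following property. Let $c\in\Lambda$ and $u\in H^1(\R)$, and let $\Omega\supset[-\ell,\ell]$ be an open interval, bounded or not. If
\[
v(0)=\rho_c(0),\qquad v_x(0)=0,\qquad |u-\phi_c|\le\theta\ \text{ on }\Omega,
\]
then
\[
\int_\Omega Q_c(u)\,dx\ge d(c)+\theta\Vert u-\phi_c\Vert_{L^2(\Omega)}^2
-C\sum_{y\in\partial\Omega}\big(v(y)^2+e^{-2\nu|y|}\big).
\]
\end{lemma}

\begin{proof}
The hypotheses give $\eta(0)=\eta'(0)=0$. Recall that $c-\phi>2\ka$, and put
\[
V=4-\frac a{c-\phi},\qquad f=\e-\frac{a\eta}{c-\phi}=-\eta''+V\eta .
\]
Completing the square in $\e$, we see that the bracket in \eqref{expand} equals
\begin{equation}\label{square}
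\tfrac12(c-\phi)f^2+\tfrac a2\big((\eta')^2+V\eta^2\big).
\end{equation}
By \eqref{rho}, $\rho'''=V\rho'$. For $x\ne0$, the function $b=\rho''/\rho'$ thus satisfies $b'+b^2=V$, and
\begin{equation}\label{jacobi}
(\eta')^2+V\eta^2=(\eta'-b\eta)^2+(b\eta^2)' .
\end{equation}
Near $0$ we have $b=O(1/|x|)$, because $\rho''(0)\neq0$, while $\eta$ is $C^1$ and vanishes at $0$. For $|x|\ge1$ we have $|b|\le C_0$, by Lemma \ref{l:sol}(i). So $b\eta^2$ tends to zero at $0$ and at $\pm\infty$. Integrating \eqref{jacobi} over the two components of $\Omega\setminus\{0\}$, we get
\[
W\triangleq\int_\Omega\big((\eta')^2+V\eta^2\big)dx+C_0\sum_{y\in\partial\Omega}\eta(y)^2\ge0 .
\]

As $|x|\to\infty$, $V$ tends to $1-2\ka/c>0$, uniformly in $c\in\Lambda$. Fix $\ell\ge1$ and $V_0>0$, independent of $c$, such that $V\ge V_0$ for $|x|\ge\ell$. Since $\eta''=V\eta-f$ and $\eta(0)=\eta'(0)=0$, Gronwall's inequality gives $\int_{-\ell}^\ell\eta^2\le C\int_{-\ell}^\ell f^2$. Therefore
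\[
V_0\int_\Omega\eta^2\le\int_\Omega V\eta^2+C\int_{-\ell}^\ell\eta^2\le W+C\int_\Omega f^2 .
\]
Because $|\e|\le|f|+C|\eta|$ and $W\ge0$, there is a constant $\theta>0$ such that
\[
\ka\int_\Omega f^2+\frac a2W\ge2\theta\int_\Omega\e^2 .
\]

Now integrate \eqref{expand} over $\Omega$, using \eqref{square}, the last inequality, and $\frac16\e^3\le\theta\e^2$. Since $\int Q_c(\phi)=d(c)$, the result is
\[
\int_\Omega Q_c(u)\ge d(c)+\theta\int_\Omega\e^2-\int_{\R\setminus\Omega}|Q_c(\phi)|
-C\sum_{y\in\partial\Omega}\big(|\rho'\eta|+\eta^2\big)(y).
\]
The lemma follows from $\eta=v-\rho$ and Lemma \ref{l:sol}(i).
\end{proof}

\section{Decomposition and control of the solution near $N$ solitons}\label{s:3}

From now on $u$ is the solution in Theorem \ref{main}. We abbreviate $\phi_j=\phi_{c_j^0}$ and $\rho_j=\rho_{c_j^0}$, and put
\[
\gamma\triangleq\min\Big\{\nu,\ 1-\frac{2\ka}{c_1^0}\Big\},\qquad
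\gamma_0\triangleq\frac\gamma8,\qquad
\beta\triangleq\al+e^{-\gamma_0L/2}.
\]
Note that $e^{-\nu L/8}\le e^{-\gamma L/8}\le\beta^2$. It suffices to prove \eqref{error} when $\beta$ is small, so we assume $\beta\le1$ and $L\ge8$. The solitons will be kept apart by the straight lines
\[
m_j(t)\triangleq\tfrac12(x_{j-1}^0+x_j^0)+\tfrac12(c_{j-1}^0+c_j^0)\,t,\qquad 2\le j\le N .
\]
We also set $m_1=-\infty$ and $m_{N+1}=+\infty$.

Given points $x_1(t),\dots,x_N(t)$, let
\[
R(t)\triangleq\sum\phi_j(\cdot-x_j(t)),\qquad g(t)\triangleq u(t)-R(t).
\]
For $0<\delta\le1$, the bootstrap hypothesis at time $t$ is that, for all $j$,
\begin{equation}\label{boot}
v_x(t,x_j(t))=0,\qquad |x_j(t)-x_j^0-c_j^0t|\le1+\sigma t,\qquad \Vert g(t)\Vert\le\delta .
\end{equation}
Since $\frac L2-1\ge\frac38L$ and $c_j^0-c_{j-1}^0\ge4\sigma$, it implies
\begin{equation}\label{sep}
x_{j-1}(t)+\tfrac38L+\sigma t\le m_j(t)\le x_j(t)-\tfrac38L-\sigma t,\qquad2\le j\le N .
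\end{equation}
We write $o(1)$ for a quantity that tends to $0$ as $\delta+\beta\to0$, uniformly in $t$, in $u_0$ and in the positions. For example, $1/L=o(1)$. The theorem will follow from the next proposition.

\begin{prop}\label{p:boot}
There is $A_0$, depending only on $\ka$ and the $c_j^0$, with the following property. If $\delta$ and $\beta$ are small enough, independently of $T\ge0$, and \eqref{boot} holds on $[0,T]$, then $\Vert g(T)\Vert\le A_0\beta$.
\end{prop}

We need three lemmas, whose proofs are postponed to Section \ref{s:4}.

\begin{lemma}[Decomposition]\label{l:dec}
Let $\delta$ and $\beta$ be small, and let \eqref{boot} hold at some time $t$, which we omit from the notation. Then
\begin{equation}\label{crest}
v_{xx}(x_j)\le\tfrac12\rho_j''(0)<0,\qquad
\Big|\frac{v_{xt}(x_j)}{v_{xx}(x_j)}+c_j^0\Big|\le\sigma .
\end{equation}
There are speeds $c_j=c_j^0+o(1)$, $1\le j\le N$, and points $y_j\in[m_j+\frac L8,m_j+\frac L4]$, $2\le j\le N$, such that
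\begin{equation}\label{cut}
\rho_{c_j}(0)=v(x_j),\qquad v(y_j)^2\le C\big(L^{-1}\Vert g\Vert^2+\beta^2\big).
\end{equation}
Let $y_1=-\infty$, $y_{N+1}=+\infty$, $\Omega_j\triangleq(y_j,y_{j+1})$ and $\e_j\triangleq u-\phi_{c_j}(\cdot-x_j)$. Then
\begin{equation}\label{eps}
\Vert\e_j\Vert_{L^\infty(\Omega_j)}=o(1),\qquad
\Vert g-\e_j\Vert_{L^2(\Omega_j)}\le C\big(|c_j-c_j^0|+\beta\big).
\end{equation}
\end{lemma}

\begin{lemma}[Initial energy]\label{l:init}
Let $\Omega_j^0\triangleq(m_j(0),m_{j+1}(0))$ and $S_j^0\triangleq\int_{\Omega_j^0}E(u_0)\,dx$. Then
\[
S_j^0=d'(c_j^0)+O(\beta),\qquad
H(u_0)+\sum c_j^0S_j^0=\sum d(c_j^0)+O(\beta^2).
\]
\end{lemma}

\begin{lemma}[Monotonicity]\label{l:mono}
Let $\delta$ be small, and let \eqref{boot} hold on $[0,T]$. Then, for $2\le j\le N$ and $y\ge m_j(T)+\frac L8$,
\[
\int_y^\infty E(u(T))\,dx\le\sum_{i=j}^NS_i^0+C\beta^2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:boot}]
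Apply Lemma \ref{l:dec} at time $T$. For small $\delta$ and $\beta$ we have $|c_j-c_j^0|\le\sigma$, so the $c_j$ lie in $\Lambda$ and increase with $j$. Put $S_j=\int_{\Omega_j}E(u(T))\,dx$. By \eqref{dens} and the conservation of $H$,
\[
\mathcal Q\triangleq\sum\int_{\Omega_j}Q_{c_j}(u(T))\,dx=H(u_0)+\sum c_jS_j .
\]
We estimate $\mathcal Q$ from both sides.

By \eqref{sep}, $x_j$ lies in $\Omega_j$, at distance at least $L/8$ from $\partial\Omega_j$. In view of \eqref{boot}, \eqref{cut} and \eqref{eps}, Lemma \ref{l:pos} applies on $\Omega_j$, with speed $c_j$ and origin at $x_j$. Summing over $j$, we get
\begin{equation}\label{lower}
\mathcal Q\ge\sum d(c_j)+\theta\sum\Vert\e_j\Vert_{L^2(\Omega_j)}^2
-C\big(L^{-1}\Vert g\Vert^2+\beta^2\big).
\end{equation}

On the other hand, $\sum S_j=\sum S_j^0$ by the conservation of $S$. Abel summation and Lemma \ref{l:mono} with $y=y_j$ give
\[
\sum c_j(S_j-S_j^0)=\sum_{j=2}^N(c_j-c_{j-1})\sum_{i=j}^N(S_i-S_i^0)\le C\beta^2 .
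\]
Thus $\mathcal Q\le H(u_0)+\sum c_j^0S_j^0+\sum(c_j-c_j^0)S_j^0+C\beta^2$, and Lemma \ref{l:init} yields
\begin{equation}\label{upper}
\mathcal Q\le\sum\big[d(c_j^0)+d'(c_j^0)(c_j-c_j^0)\big]+C\beta\sum|c_j-c_j^0|+C\beta^2 .
\end{equation}

Let $D=\sum\big(\Vert\e_j\Vert_{L^2(\Omega_j)}^2+|c_j-c_j^0|^2\big)$. Since $\min_\Lambda d''>0$, comparison of \eqref{lower} with \eqref{upper} shows that
\[
D\le C\big(\beta\sqrt D+\beta^2+L^{-1}\Vert g\Vert^2\big).
\]
The term $\beta\sqrt D$ is absorbed by Young's inequality. Then \eqref{eps} gives
\[
\Vert g\Vert^2\le C(D+\beta^2)\le C\beta^2+CL^{-1}\Vert g\Vert^2 .
\]
When $\beta$ is small, $CL^{-1}\le\frac12$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ so small that Proposition \ref{p:boot} and Lemma \ref{l:dec} apply for all small $\beta$, and assume $A_0\beta<\delta$.

Let $x_j(0)$ be a maximum point of $v(0,\cdot)$ on $[x_j^0-1,x_j^0+1]$. By \eqref{initial} and the bound $\Vert\widehat f\Vert_{L^\infty}\le\Vert f\Vert$, on this interval $v(0,\cdot)$ is within $C\beta$ of $\rho_j(\cdot-x_j^0)$, whose only maximum point is $x_j^0$. So $x_j(0)-x_j^0\to0$ uniformly as $\beta\to0$. For small $\beta$ it follows that $|x_j(0)-x_j^0|<1$ and that \eqref{boot} holds at $t=0$. By \eqref{crest}, $v_{xx}(0,x_j(0))<0$.

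The functions $v_{xx}=4v-u$ and $v_{xt}=F-PF$ are continuous in $(t,x)$, and so are their $x$-derivatives. Let $x_j(t)$ be the maximal solution of
\[
\dot x_j=-\frac{v_{xt}(t,x_j)}{v_{xx}(t,x_j)}
\]
in the region $\{v_{xx}<0\}$, starting from $x_j(0)$. Then $v_x(t,x_j(t))\equiv0$.

Let $T^*$ be the supremum of those $T\ge0$ for which all the $x_j$ exist and satisfy \eqref{boot} on $[0,T]$, and suppose that $T^*<\infty$. By \eqref{crest}, for $t<T^*$ we have $|\dot x_j-c_j^0|\le\sigma$ and $v_{xx}(t,x_j(t))\le\frac12\rho_j''(0)$. Hence the $x_j$ exist beyond $T^*$, and \eqref{boot} holds on $[0,T^*]$. At $T^*$ both inequalities in \eqref{boot} are strict: the first because $|x_j(0)-x_j^0|<1$, the second because $\Vert g(T^*)\Vert\le A_0\beta<\delta$. By continuity they persist after $T^*$, a contradiction. So $T^*=\infty$, and Proposition \ref{p:boot} gives \eqref{error}.
\end{proof}

\section{Proof of the lemmas}\label{s:4}

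\begin{proof}[Proof of Lemma \ref{l:dec}]
By \eqref{sep}, the points $x_i$ are at least $\frac34L$ apart. Lemmas \ref{l:sol}(i) and \ref{l:infty} then show that $u-\phi_j(\cdot-x_j)$ is $O(1)$ on $\R$ and $o(1)$ for $|x-x_j|\le L/2$. Convolving with $\frac14e^{-2|x|}$, we see that $v-\rho_j(\cdot-x_j)$ is $O(1)$ on $\R$ and $o(1)$ for $|x-x_j|\le L/4$. The same is then true of $F-F_j(\cdot-x_j)$, where, by \eqref{rho},
\[
F_j\triangleq\tfrac12\phi_j^2+2\ka\rho_j=c_j^0(\rho_j-\rho_j'').
\]
Since $PF_j=c_j^0\rho_j$, $v_{xx}=4v-u$ and $v_{xt}=F-PF$, we obtain
\[
v(x_j)=\rho_j(0)+o(1),\quad v_{xx}(x_j)=\rho_j''(0)+o(1),\quad
v_{xt}(x_j)=-c_j^0\rho_j''(0)+o(1).
\]
Together with Lemma \ref{l:sol}(ii), this gives \eqref{crest} and the speeds $c_j$.

Let $y_j$ be a minimum point of $v^2$ on $K_j=[m_j+\frac L8,m_j+\frac L4]$. By \eqref{sep}, every $x_i$ is at distance at least $L/8$ from $K_j$. Hence
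\[
\tfrac L8\,v(y_j)^2\le\int_{K_j}v^2\,dx
\le2\Vert\widehat g\Vert^2+2\int_{K_j}\widehat R^{\,2}\,dx\le\Vert g\Vert^2+C\beta^2,
\]
which completes the proof of \eqref{cut}. Finally,
\[
\e_j-g=(\phi_{c_j^0}-\phi_{c_j})(\cdot-x_j)+\sum_{i\ne j}\phi_i(\cdot-x_i),
\]
and the points $x_i$ with $i\ne j$ are at distance at least $L/8$ from $\Omega_j$. By Lemma \ref{l:sol}(i), this function is $O(|c_j-c_j^0|+\beta)$ both in $L^2(\Omega_j)$ and in $L^\infty(\Omega_j)$. As $\Vert g\Vert_{L^\infty}\le C\delta^{2/3}$, \eqref{eps} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:init}]
Let $g_0=u_0-\sum\phi_i(\cdot-x_i^0)$, so that $\Vert\widehat{g_0}\Vert_{H^1}\le\Vert g_0\Vert\le\al$. Fix $j$, translate so that $x_j^0=0$, and put $\e=u_0-\phi_j$ and $\eta=\widehat\e$. The points $x_i^0$ with $i\ne j$ are at distance at least $L/2$ from $\Omega_j^0$. By Lemmas \ref{l:sol}(i) and \ref{l:infty},
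\[
\Vert\e\Vert_{L^2(\Omega_j^0)}+\Vert\eta\Vert_{H^1(\Omega_j^0)}\le C\beta,\qquad
\Vert\e\Vert_{L^\infty}+\Vert\eta\Vert_{L^\infty}\le C .
\]
Since $E$ is a quadratic form in $(u,v,v_x)$ and $\Omega_j^0\supset[-\frac L2,\frac L2]$, we get
\[
S_j^0=S(\phi_j)+O(\beta)=d'(c_j^0)+O(\beta).
\]
Next, integrate \eqref{expand} with $c=c_j^0$ over $\Omega_j^0$. The quadratic and cubic terms contribute $O(\beta^2)$. The boundary values of $\rho_j'\eta$ and the integral of $Q_{c_j^0}(\phi_j)$ outside $\Omega_j^0$ are $O(e^{-\nu L/2})=O(\beta^2)$. Hence
\[
\int_{\Omega_j^0}Q_{c_j^0}(u_0)\,dx=d(c_j^0)+O(\beta^2).
\]
By \eqref{dens}, the sum over $j$ of the left sides is $H(u_0)+\sum c_j^0S_j^0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mono}]
Fix $j$ and define
\[
\omega(t,x)=\tfrac\gamma2e^{-\gamma|x-m_j(t)|},\qquad
\psi(t,x)=\int_{-\infty}^x\omega(t,r)\,dr,\qquad
I(t)=\int\psi\,E(u(t))\,dx .
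\]
Since $\omega(t,x-r)\le e^{\gamma|r|}\omega(t,x)$, we have $P\omega\le(1-\gamma)^{-1}\omega$. Also, $2\ka(1-\gamma)^{-1}\le c_1^0$ and $\dot m_j\ge c_1^0+2\sigma$. Lemma \ref{l:flux} and the symmetry of $P$ therefore give
\[
I'(t)=\int\omega\,(G-\dot m_jE)\,dx\le-2\sigma\int\omega E\,dx+C\int\omega|u|^3\,dx .
\]
By Lemma \ref{l:infty} and $u^2\le8E$, we have $|u|^3\le8(C\delta^{2/3}+R)E$. For small $\delta$, the part containing $\delta^{2/3}$ is absorbed by the negative term. For the other part, $\gamma\le\nu$ and \eqref{sep} give
\[
\omega R\le C\sum_ie^{-\gamma|m_j(t)-x_i(t)|}\le C\beta^2e^{-\gamma\sigma t}.
\]
Since $\int E\,dx=S(u_0)\le C$, we conclude that $I'(t)\le C\beta^2e^{-\gamma\sigma t}$ on $[0,T]$. Thus
\begin{equation}\label{almost}
I(T)\le I(0)+C\beta^2 .
\end{equation}

It remains to replace $\psi$ by sharp cutoffs, using
\[
\big|\psi-\mathbf 1_{\{x>m_j(t)\}}\big|=\tfrac12e^{-\gamma|x-m_j(t)|}.
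\]
At time $T$ we have $\psi\ge1-\beta^2$ on $[y,\infty)$. As $E\ge0$, this gives
\[
\int_y^\infty E(u(T))\,dx\le I(T)+C\beta^2 .
\]
At time $0$ we have $E(u_0)\le2E(g_0)+C\sum_ie^{-2\nu|x-x_i^0|}$, with $g_0$ as in the previous proof, and $|x_i^0-m_j(0)|\ge L/2$ for all $i$. Hence
\[
I(0)-\sum_{i=j}^NS_i^0\le\int e^{-\gamma|x-m_j(0)|}E(u_0)\,dx
\le\al^2+Ce^{-\gamma L/2}\le C\beta^2 .
\]
The last two estimates and \eqref{almost} prove the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} T. B. Benjamin, \emph{The stability of solitary waves}, Proc. Roy. Soc. London Ser. A \textbf{328} (1972), 153--183.

\bibitem{CLLW} R. M. Chen, Y. Lan, Y. Liu and Z. Wang, \emph{Asymptotic stability of smooth solitons and multi-solitons for the Camassa-Holm equation}, arXiv:2601.17793.

\bibitem{CS} A. Constantin and W. Strauss, \emph{Stability of peakons}, Comm. Pure Appl. Math. \textbf{53} (2000), 603--610.

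\bibitem{DJL} S. Deng, M. A. Johnson and S. Lafortune, \emph{Linear asymptotic stability of the smooth 1-solitons for the Degasperis-Procesi equation}, arXiv:2604.03060.

\bibitem{EM} K. El Dika and L. Molinet, \emph{Stability of multipeakons}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1517--1532.

\bibitem{GGKM} C. S. Gardner, J. M. Greene, M. D. Kruskal and R. M. Miura, \emph{Method for solving the Korteweg-de Vries equation}, Phys. Rev. Lett. \textbf{19} (1967), 1095--1097.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{Kab} A. Kabakouala, \emph{Stability in the energy space of the sum of $N$ peakons for the Degasperis-Procesi equation}, J. Differential Equations \textbf{259} (2015); arXiv:1601.07674.

\bibitem{KM} B. Khorbatly and L. Molinet, \emph{On the orbital stability of the Degasperis-Procesi antipeakon-peakon profile}, J. Differential Equations \textbf{269} (2020); arXiv:1912.10895.

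\bibitem{KdV} D. J. Korteweg and G. de Vries, \emph{On the change of form of long waves advancing in a rectangular canal, and on a new type of long stationary waves}, Philos. Mag. (5) \textbf{39} (1895), 422--443.

\bibitem{LP} S. Lafortune and D. E. Pelinovsky, \emph{Stability of smooth solitary waves in the $b$-Camassa-Holm equation}, Physica D \textbf{440} (2022), 133477.

\bibitem{LLW1} J. Li, Y. Liu and Q. Wu, \emph{Spectral stability of smooth solitary waves for the Degasperis-Procesi equation}, J. Math. Pures Appl. \textbf{142} (2020), 298--314. Statements are numbered as in arXiv:1911.06885.

\bibitem{LLW2} J. Li, Y. Liu and Q. Wu, \emph{Orbital stability of smooth solitary waves for the Degasperis-Procesi equation}, Proc. Amer. Math. Soc. \textbf{151} (2023), 151--160. Statements are numbered as in arXiv:2002.01343.

\bibitem{LLW3} J. Li, Y. Liu and Q. Wu, \emph{Orbital stability of the sum of smooth solitons in the Degasperis-Procesi equation}, arXiv preprint, July 2021.

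\bibitem{LL} Z. Lin and Y. Liu, \emph{Stability of peakons for the Degasperis-Procesi equation}, Comm. Pure Appl. Math. \textbf{62} (2009), 125--146.

\bibitem{LY} Y. Liu and Z. Yin, \emph{Global existence and blow-up phenomena for the Degasperis-Procesi equation}, Comm. Math. Phys. \textbf{267} (2006), 801--820.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. \textbf{231} (2002), 347--373.

\bibitem{Yin} Z. Yin, \emph{On the Cauchy problem for an integrable equation with peakon solutions}, Illinois J. Math. \textbf{47} (2003), 649--666.

\bibitem{ZK} N. J. Zabusky and M. D. Kruskal, \emph{Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states}, Phys. Rev. Lett. \textbf{15} (1965), 240--243.

\end{thebibliography}

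\end{document}
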